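\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{pr}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GP}{G\!P}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oPi}{\overline{\Pi}}
\newcommand{\rK}{\mathrm{K}}
\DeclareMathOperator{\dn}{dn}

\title{Optimal Grids and Schur $P$-Functions: Interlacing on the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The primary and dual points of the optimal finite-difference grid of a half-line are proved to interlace, and its steps to increase, for every choice of positive interpolation nodes. The same is shown for the grids that replace a semi-infinite uniform lattice. The proof identifies the distances between consecutive points with ratios of $K$-theoretic Schur $P$-functions. For the half-line, it also yields explicit two-sided bounds for every step, the shape of the Zolotarev grid, and second-order accuracy at all grid points.
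\end{abstract}

\maketitle

\section{Introduction}

The impedance of a staggered three-point scheme for $u''=s^2u$ is a Stieltjes continued fraction whose coefficients are the grid steps. Druskin and Knizhnerman \cite{DK} proposed to use this correspondence in reverse: one chooses a good rational approximant of the exact impedance and reads the steps from its continued fraction. The resulting \emph{optimal grids} reproduce the Neumann-to-Dirichlet map with exponential accuracy. The basic example is the Zolotarev grid of the half-line, introduced by Ingerman, Druskin and Knizhnerman \cite{IDK}. Such grids serve to truncate unbounded domains, to discretize perfectly matched layers \cite{ADGK,DGK} and to solve inverse problems \cite{BDGM}.

The theory of Stieltjes guarantees that the steps are positive. It does not say where the primary points lie with respect to the dual ones, although the scheme is a genuine staggered discretization only if the two families alternate. Computations show that they do alternate and that the steps grow monotonically; see \cite{IDK} and \cite[Section 3]{DGK}. As far as we know, these two properties have been proved only for special data that give the steps in closed form, such as the truncated spectral measure of an interval \cite{BDK} and the trigonometric nodes of impedance tomography in a disk \cite{BDG}; both are reviewed in \cite{BDGM}. For the Zolotarev grid, an exponential law was obtained in \cite{IDK} in the limit of many points and long spectral intervals. It was also suggested in \cite{DGK}, in a discussion of complex nodes, that the alternation reflects second-order accuracy inside the domain.

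Here we prove the alternation and the monotonicity for any number $N$ of arbitrary positive nodes $s_1,\dots,s_N$. The medium being replaced may be the half-line ($h=0$) or a uniform lattice of step $h>0$. If $0=x_0,x_2,x_4,\dots$ are the primary points and $x_1,x_3,\dots$ the dual ones, we obtain the stronger statement
\begin{equation}\label{eq:intro1}
 h/2<x_1-x_0<x_2-x_1<\dots<x_N-x_{N-1}\,.
\end{equation}
For the half-line, we show moreover that each step $c_k=x_k-x_{k-2}$ is located by
\begin{equation}\label{eq:intro2}
 k-1<\sum_{j=1}^N\frac{s_jc_k}{\sqrt{4+s_j^2c_k^2}}<k\,,
\end{equation}
and that the scheme is second-order accurate at all its points.

The paper is organized in the following way. The optimal grids are defined in Section \ref{sec:grids}. Section \ref{sec:darboux} describes the bidiagonal transformation that adds one node. In Section \ref{sec:GP}, we recall the $K$-theoretic Schur $P$-functions and show that certain ratios of them are monotone. These ratios are identified with the gaps of the grid in Section \ref{sec:gaps}, and \eqref{eq:intro1} is deduced in Section \ref{sec:main}. Section \ref{sec:half} contains the proof of \eqref{eq:intro2}, its application to the Zolotarev grid and the error estimate.

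\section{The Optimal Grids}\label{sec:grids}

Fix $h\ge0$. For real $s$, we use throughout the functions
\begin{equation}\label{eq:wz}
 w=\sqrt{1+h^2s^2/4}\,,\qquad z=w+\frac{hs}{2}\,,\qquad \sigma=\frac{s}{w}\,,\qquad \xi=sz\,.
\end{equation}
They satisfy $z^{-1}=w-hs/2$ and $z-z^{-1}=hs$. An index $j$ on one of them denotes its value at $s=s_j$. For $h=0$, one has simply $w=z=1$ and $\sigma=\xi=s$.

A \emph{grid} consists of $x_{-1}=-h/2$, $x_0=0$ and real numbers $x_1,\dots,x_N$, on which no ordering is imposed. The points of even index are called primary and the others dual. The \emph{steps} and the \emph{gaps} are
\begin{equation}
 c_k=x_k-x_{k-2}\quad(1\le k\le N)\,,\qquad d_k=x_k-x_{k-1}\quad(0\le k\le N)\,,
\end{equation}
so that $d_0=h/2$ and $c_k=d_{k-1}+d_k$. The steps are assumed to be nonzero. The staggered scheme for the system $u'=-s\hat u$, $\hat u'=-su$, with $u$ placed at the primary points and $\hat u$ at the dual ones, reads
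\begin{equation}\label{eq:scheme}
 y_{k-2}=c_ks\,y_{k-1}+y_k\quad(1\le k\le N)\,,\qquad y_N=0\,.
\end{equation}
We normalize its solution by $y_{N-1}=1$. For $k<N$, $y_k$ is then a polynomial in $s$ of degree $N-k-1$, with the parity of its degree, and
\begin{equation}\label{eq:cf}
 \frac{y_{-1}}{y_0}=c_1s+\cfrac{1}{c_2s+\cfrac{1}{\ddots+\cfrac{1}{c_Ns}}}\,.
\end{equation}
On the infinite lattice with all steps equal to $h>0$, the decaying solution is $z^{-k}$ and the corresponding ratio is $z$. On the half-line, the decaying solution is $u=\hat u=e^{-sx}$ and the ratio is $1$, which is again $z$.

\begin{definition}\label{def:grid}
Let $s_1,\dots,s_N$ be positive numbers, not necessarily distinct. A grid is optimal for these nodes if the function $y_{-1}-zy_0$ vanishes at $s_1,\dots,s_N$, multiplicities being counted.
\end{definition}

Existence and uniqueness are recalled in Proposition \ref{pr:darboux}. Let us first indicate how the usual constructions fit this definition.

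\medskip
\paragraph{\textbf{Half-line.}} Let $h=0$, $N=2n$ and $t=s^2$. Then $y_0/(sy_{-1})$ is the rational function of $t$ of type $(n-1,n)$ that interpolates $t^{-1/2}$ at the points $s_j^2$. The steps $c_{2j+1}$ and $c_{2j}$ are those denoted by $\widehat h_j$ and $h_j$ in \cite{DGK}. Pad\'e approximants correspond to equal nodes. The best uniform approximants on a compact positive interval, for the absolute or the relative error, are also included, since their error equioscillates and has $2n$ zeros. The grids used for propagating waves \cite{ADGK} are these grids rotated by a right angle in the complex plane.

\medskip
\paragraph{\textbf{Uniform lattice.}} Let $h>0$. If $c_1$ is replaced in \eqref{eq:cf} by $x_1=c_1-h/2$, the same construction gives the interpolants of $(t+h^2t^2/4)^{-1/2}$. The optimal grid then continues a uniform grid and replaces its infinite tail, as in the lattice problem of \cite{DGK}.

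\medskip
\paragraph{\textbf{Routh array.}} For $h=0$, the polynomials $y_{-1}$ and $y_0$ are, up to a common factor, the two parts of definite parity of $\prod_j(s+s_j)$. If $\Delta_k$ denotes the $k$-th Hurwitz determinant of this polynomial, with $\Delta_{-1}=\Delta_0=1$, the Routh algorithm \cite[Chapter XV]{Gant} gives
\begin{equation}\label{eq:routh}
 c_k=\frac{\Delta_{k-1}^2}{\Delta_{k-2}\Delta_k}\,,\qquad\text{and in particular}\qquad c_1=\frac{1}{s_1+\dots+s_N}\,.
\end{equation}

\begin{remark}\label{rem:complex}
Positivity of the steps does not imply interlacing. For $h=0$, the complex nodes $e^{\pm i\varphi}$ give $c_1=1/(2\cos\varphi)$ and $c_2=2\cos\varphi$. When $\pi/3<\varphi<\pi/2$, both steps are positive but $x_2<x_1$.
\end{remark}

\section{Bidiagonal Transformation}\label{sec:darboux}

Equation \eqref{eq:scheme} is governed by a tridiagonal pencil, and the addition of a node acts on its solutions by a bidiagonal operator. This is a Darboux transformation, of the kind that underlies the discrete-time Volterra chain \cite{SZ}. We derive it in the form needed below. Given a grid with positive steps, define functions of $s$ by
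\begin{equation}\label{eq:Pi}
 \Pi_{-1}=z^{-1}\,,\qquad \Pi_0=1\,,\qquad \Pi_k=c_ks\,\Pi_{k-1}+\Pi_{k-2}\quad(1\le k\le N)\,.
\end{equation}
For $s>0$, the ratios $\rho_k=\Pi_k/\Pi_{k-1}$ are positive and satisfy
\begin{equation}\label{eq:rho}
 \rho_0=z\,,\qquad \rho_k-\rho_{k-1}^{-1}=c_ks\,.
\end{equation}
From now on, a tilde refers to the nodes $s_1,\dots,s_N,a$, where $a>0$.

\begin{pr}\label{pr:darboux}
The optimal grid exists and is unique. Its steps are positive, symmetric and real-analytic functions of the nodes. With $\rho_k=\rho_k(a)$, one has
\begin{align}
 &a\widetilde c_k=\rho_{k-1}-\rho_k^{-1}=ac_k\frac{\rho_{k-1}}{\rho_k}\quad(1\le k\le N)\,,& &a\widetilde c_{N+1}=\rho_N\,,\label{eq:ctilde}\\
 &a(d_k+\widetilde d_k)=\rho_k-\rho_k^{-1}\quad(0\le k\le N)\,,& &\widetilde d_{N+1}=d_N+\frac{1}{a\rho_N}\,.\label{eq:dtilde}
\end{align}
Moreover,
\begin{equation}\label{eq:Omega}
 \Omega_-:=y_{-1}-zy_0=\prod_{j=1}^N\Big(\frac{s}{\sigma_j}-w\Big)\,,\qquad
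 \Omega_+:=y_{-1}+z^{-1}y_0=\prod_{j=1}^N\Big(\frac{s}{\sigma_j}+w\Big)\,.
\end{equation}
\end{pr}

\begin{proof}
If $y$ and $y^*$ come from two optimal grids, the odd polynomial $y_{-1}y_0^*-y_0y_{-1}^*$ has degree at most $2N-1$ and vanishes at the points $\pm s_j$, with multiplicities. It is therefore zero, and \eqref{eq:cf} shows that the steps coincide. This proves uniqueness, and hence symmetry.

For existence, we argue by induction from $N=0$, where $y_{-1}=1$ and $y_0=0$. Define $\widetilde c_k$ by \eqref{eq:ctilde}. The two expressions given there agree by \eqref{eq:rho}, and they are positive and analytic. For $0\le k\le N$, set
\begin{equation}\label{eq:bidiag}
 Y_{k-1}=\rho_ks\,y_{k-1}+a\,y_k\,,\qquad Y_k=a\,y_{k-1}+\rho_k^{-1}s\,y_k\,.
\end{equation}
These formulas are consistent, because \eqref{eq:scheme} and \eqref{eq:rho} give $\rho_{k+1}sy_k+ay_{k+1}=ay_{k-1}+\rho_k^{-1}sy_k$. For $1\le k\le N$,
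\[
 Y_{k-2}-Y_k=s\big(\rho_{k-1}y_{k-2}-\rho_k^{-1}y_k\big)
 =s\big(\rho_{k-1}c_ks\,y_{k-1}+(\rho_{k-1}-\rho_k^{-1})y_k\big)=\widetilde c_ks\,Y_{k-1}\,.
\]
Also $Y_N=a$ and $Y_{N-1}=\widetilde c_{N+1}sY_N$. Thus $\widetilde y_k=Y_k/a$ is the normalized solution for the new steps. Using $z-z^{-1}=hs$ and $\rho_0-\rho_0^{-1}=ha$, one finds
\[
 Y_{-1}-zY_0=(\rho_0s-az)(y_{-1}-zy_0)=a\Big(\frac{s}{\sigma(a)}-w\Big)(y_{-1}-zy_0)\,.
\]
Hence the new grid is optimal and the first formula in \eqref{eq:Omega} holds. The second follows on changing $s$ into $-s$.

Finally, the first relation in \eqref{eq:dtilde} holds for $k=0$. It propagates because the sum of \eqref{eq:rho} and \eqref{eq:ctilde} is $a(c_k+\widetilde c_k)=(\rho_k-\rho_k^{-1})+(\rho_{k-1}-\rho_{k-1}^{-1})$. The last relation is $\widetilde d_{N+1}=\widetilde c_{N+1}-\widetilde d_N$.
\end{proof}

\section{$K$-theoretic Schur $P$-Functions}\label{sec:GP}

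\subsection{Two formulas}
Let $\lambda=(\lambda_1>\dots>\lambda_r>0)$ with $r\le N$. Its shifted diagram consists of the boxes $(i,j)$ with $1\le i\le r$ and $i\le j<i+\lambda_i$, drawn in matrix coordinates. A \emph{set-valued shifted tableau} $T$ of shape $\lambda$ assigns to each box a nonempty set of letters from the alphabet $1'<1<\dots<N'<N$, subject to the following rules:
\begin{itemize}
\item every letter of a box is at most every letter of the box to its right, and equality is allowed only for unprimed letters;
\item every letter of a box is at most every letter of the box below it, and equality is allowed only for primed letters;
\item the diagonal boxes $(i,i)$ contain no primed letter.
\end{itemize}
Let $|T|$ be the total number of letters in $T$, and let $\xi^T$ be the monomial with one factor $\xi_i$ for each occurrence of $i$ or $i'$. Ikeda and Naruse \cite[Definition 2.1 and Theorem 9.1]{IN} proved that the two expressions
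\begin{align}
 \GP_\lambda(\xi_1,\dots,\xi_N)&=\sum_Th^{|T|-|\lambda|}\xi^T\label{eq:GPtab}\\
 &=\sum_{\substack{i_1,\dots,i_r\\ \text{distinct}}}\ \prod_{m=1}^r\Bigg(\xi_{i_m}^{\lambda_m}\prod_{j\notin\{i_1,\dots,i_m\}}\frac{(\xi_{i_m}+\xi_j+h\xi_{i_m}\xi_j)(1+h\xi_j)}{\xi_{i_m}-\xi_j}\Bigg)\label{eq:GPsym}
\end{align}
define the same symmetric polynomial; see also \cite[Sections 1 and 2]{CM}. Our $h$ is their parameter $\beta$, and $\GP_\emptyset=1$. For $h=0$, this is the Schur $P$-function $P_\lambda$. By \eqref{eq:GPtab}, $\GP_\lambda$ is positive for positive variables, and it is unchanged when a variable equal to zero is appended.

\subsection{Monotonicity}
For $1\le k\le N$, consider the shapes
\begin{equation}
 \nu(k)=(2k-1,2k-3,\dots,3,1)\,,\qquad \mu(k)=(2k-1,2k-3,\dots,3)\,,
\end{equation}
with $\mu(1)=\emptyset$. They differ by the single box $(k,k)$. The next result is of the same nature as the cell transfer inequality of Lam and Pylyavskyy \cite{LP}. The idea of deriving such results from correlation inequalities on a lattice of fillings appears in \cite{CP}; see \cite{CCPS} for Grothendieck polynomials.

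We use the FKG inequality \cite{FKG}. It states that if a nonzero weight $W\ge0$ on a finite distributive lattice satisfies
\begin{equation}\label{eq:fkg}
 W(S\wedge T)\,W(S\vee T)\ge W(S)\,W(T)\,,
\end{equation}
then an increasing function and a decreasing function have nonpositive covariance for the probability measure proportional to $W$.

\begin{pr}\label{pr:mono}
For $h\ge0$ and positive $\xi_1,\dots,\xi_N$, the ratio $\GP_{\mu(k)}/\GP_{\nu(k)}$ is nonincreasing in each variable.
\end{pr}

\begin{proof}
Add to the alphabet a smallest symbol $0$ and a largest symbol $\infty$. Let $\mathcal L$ be the set of all maps $T$ that assign one letter $T_b$ to each box $b$ of $\nu(k)$, the value $\infty$ being also allowed in the box $(k,k)$. This product of chains is a distributive lattice.

Let $M_b(T)$ be the largest symbol that the first two tableau rules allow in $b$, given the values of $T$ to the right of $b$ and below $b$. A neighbor that is missing or equal to $\infty$ imposes no condition, and $M_b(T)=0$ if no letter is allowed. Since $M_b$ is a minimum of nondecreasing functions of single entries,
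\begin{equation}\label{eq:M}
 M_b(S\wedge T)=M_b(S)\wedge M_b(T)\,,\qquad M_b(S\vee T)\ge M_b(S)\vee M_b(T)\,.
\end{equation}
Put $\omega_b(i)=\omega_b(i')=\xi_i$, except that $\omega_b(i')=0$ for diagonal boxes, and put $\omega_b(\infty)=1$. For a symbol $\alpha$, let $E_b(\alpha)$ be the product of the factors $1+h\omega_b(\ell)$ over the letters $\ell\le\alpha$. This is a nondecreasing function of $\alpha$. Define
\[
 W(T)=\prod_b\mathbf 1\big[T_b\le M_b(T)\big]\;\frac{\omega_b(T_b)}{E_b(T_b)}\;E_b\big(M_b(T)\big)\,.
\]
A set-valued tableau whose smallest letters are the $T_b$ is obtained by adding to each box $b$, independently, any set of admissible letters $\ell$ with $T_b<\ell\le M_b(T)$. Hence $W(T)$ is the total weight of these tableaux in \eqref{eq:GPtab}; a box with value $\infty$ is regarded as absent and contributes the factor $1$. Therefore
\[
 \GP_{\mu(k)}=\sum_{T_{(k,k)}=\infty}W(T)\,,\qquad \GP_{\nu(k)}=\sum_{T_{(k,k)}\ne\infty}W(T)\,.
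\]
Each of the three factors attached to a box satisfies \eqref{eq:fkg}. For the middle one there is equality, and for the other two this follows from \eqref{eq:M}. Thus $W$ satisfies \eqref{eq:fkg}.

Let $n(T)$ be the number of boxes with $T_b\le1$, a decreasing function on $\mathcal L$. If $W(T)>0$, the letter $1'$ does not occur in $T$, because rows are weakly increasing and begin on the diagonal. Then $W(T)$ is $\xi_1^{n(T)}$ times a factor independent of $\xi_1$. The event $T_{(k,k)}=\infty$ is increasing. By the FKG inequality, the conditional mean of $n$ on this event is at most its conditional mean on the complement. In other words,
\[
 \xi_1\partial_{\xi_1}\log \GP_{\mu(k)}\le\xi_1\partial_{\xi_1}\log \GP_{\nu(k)}\,.
\]
The result follows by symmetry.
\end{proof}

\section{The Gaps as Ratios of $P$-Functions}\label{sec:gaps}

The gap $d_k$ is an alternating sum of steps, so its sign is not visible in Proposition \ref{pr:darboux}. In this section, it is brought to a subtraction-free form.

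\subsection{An alternating form}
Assume that the nodes are distinct, and put
\begin{equation}\label{eq:q}
 A_j=\prod_{i\ne j}\frac{\sigma_j+\sigma_i}{\sigma_j-\sigma_i}\,,\qquad
 q=\frac{\Omega_+}{\Omega_-}=\prod_{j=1}^N\frac{\sigma+\sigma_j}{\sigma-\sigma_j}=1+\sum_{j=1}^NA_j\frac{2\sigma_j}{\sigma-\sigma_j}\,.
\end{equation}
Let $B_{ij}=(\sigma_j-\sigma_i)/(\sigma_j+\sigma_i)$. For functions $f_1,\dots,f_r$ of $s$, define
\begin{align}
 [f_1,\dots,f_r]&=\sum_{i_1,\dots,i_r}\ \prod_{m=1}^rA_{i_m}f_m(s_{i_m})\prod_{m<n}B_{i_mi_n}\label{eq:br1}\\
 &=\sum_{\substack{i_1,\dots,i_r\\ \text{distinct}}}\ \prod_{m=1}^r\Bigg(f_m(s_{i_m})\prod_{j\notin\{i_1,\dots,i_m\}}\frac{\sigma_{i_m}+\sigma_j}{\sigma_{i_m}-\sigma_j}\Bigg)\,.\label{eq:br2}
\end{align}
The empty bracket is $1$. By \eqref{eq:br1}, this form is multilinear and alternating.

Schur's identity \cite{Schur} states that $\prod_{m<n}B_{i_mi_n}$ is the Pfaffian of the matrix $(B_{i_mi_n})$ when the number of indices is even. When it is odd, one appends a last point $\sigma=\infty$. Let $\epsilon=1$ if $l$ is even and $\epsilon=0$ if $l$ is odd. Expansion along the first row gives
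\[
 \prod_{0\le m<n\le l}B_{i_mi_n}=\sum_{p=1}^l(-1)^{p-1}B_{i_0i_p}\prod_{\substack{1\le m<n\le l\\ m,n\ne p}}B_{i_mi_n}+\epsilon\prod_{1\le m<n\le l}B_{i_mi_n}\,.
\]
We use this rational identity once as it stands and once with $\sigma_{i_0}=0$. With a hat marking an omitted function, it yields
\begin{align}
 [g,f_1,\dots,f_l]&=\sum_{p=1}^l(-1)^{p-1}[g,f_p]\,[f_1,\dots,\widehat{f_p},\dots,f_l]+\epsilon\,[g]\,[f_1,\dots,f_l]\,,\label{eq:exp1}\\
 (1-\epsilon)[f_1,\dots,f_l]&=\sum_{p=1}^l(-1)^{p-1}[f_p]\,[f_1,\dots,\widehat{f_p},\dots,f_l]\,.\label{eq:exp2}
\end{align}

\subsection{Identification}

\begin{pr}\label{pr:formula}
For all $h\ge0$ and all positive nodes, the gaps of the optimal grid are
\begin{equation}\label{eq:formula}
 d_k=\frac h2+\frac{\GP_{\mu(k)}(\xi_1,\dots,\xi_N)}{\GP_{\nu(k)}(\xi_1,\dots,\xi_N)}\,,\qquad k=1,\dots,N\,.
\end{equation}
\end{pr}

\begin{proof}
By continuity, we may assume that the nodes are distinct. Put $l=k-1$ and $f_p=\xi s^{2(k-p)}$ for $1\le p\le l$. Write $\oPi_m(s)=\Pi_m(-s)$. The proof consists in computing $[f_1,\dots,f_l,g]$ in two ways for the function
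\[
 g=1-z\,\oPi_k\Pi_{k-1}\,.
\]

(i) Call \emph{form of degree $m$} a homogeneous polynomial of degree $m$ in $s$ and $w$, that is, $w^m$ times a polynomial in $\sigma$ of degree at most $m$. Since $1=w^2-h^2s^2/4$, a form of degree $m$ is also a form of degree $m+2$. Thus $\Pi_m$ and $\oPi_m$ are forms of degree $m$ for $m\ge0$, and $y_m$ is a form of degree $N-m-1$ for $m<N$. The product $\Pi_m\oPi_m$ is even in $s$. It is therefore a polynomial in $s^2$ of degree at most $m$, and it equals $1$ at $s=0$. By \eqref{eq:Pi} and induction,
\[
 \oPi_m\Pi_{m-1}=w-sJ_m\,,\qquad\text{where}\quad J_0=\frac h2\,,\quad J_m=c_m\Pi_{m-1}\oPi_{m-1}-J_{m-1}\,.
\]
Hence $J_k$ is a polynomial in $s^2$ of degree at most $k-1$, with $J_k(0)=d_k$. As $w=z^{-1}+hs/2$, we get $g=\xi(J_k-h/2)$. This is $(d_k-h/2)\xi$ plus a linear combination of $f_1,\dots,f_l$, so that
\begin{equation}\label{eq:first}
 [f_1,\dots,f_l,g]=(d_k-h/2)\,[f_1,\dots,f_l,\xi]\,.
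\end{equation}

(ii) The sequences $\oPi_m$ and $(-1)^m\Pi_m$ satisfy the recurrence in \eqref{eq:scheme}. Comparing the values at $m=-1$ and $m=0$ gives
\begin{equation}\label{eq:yPi}
 2w\,y_m=\Omega_+\oPi_m-(-1)^m\Omega_-\Pi_m\,.
\end{equation}
Consider
\[
 U=\frac{2wz\,y_k\Pi_{k-1}}{\Omega_-}=q\,(1-g)-(-1)^kz\,\Pi_k\Pi_{k-1}\,.
\]
The product $zy_k\Pi_{k-1}$ is a form of degree $N-1$ (it is zero if $k=N$). By \eqref{eq:Omega}, $U$ is thus a rational function of $\sigma$ that vanishes at infinity and has at most simple poles, located at the $\sigma_j$. Its residues are read from the second expression. Subtracting its partial fraction expansion from \eqref{eq:q}, we obtain
\begin{equation}\label{eq:cauchy}
 \sum_{j=1}^NA_jg(s_j)\frac{2\sigma_j}{\sigma-\sigma_j}=qg-1+(-1)^kz\,\Pi_k\Pi_{k-1}\,.
\end{equation}
At $s=0$, this gives $[g]=\epsilon$. At $s=-s_i$, where $q$ vanishes, and with $B_{ji}=1-2\sigma_j/(\sigma_i+\sigma_j)$, it gives
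\begin{equation}\label{eq:atnode}
 \sum_{j=1}^NA_jg(s_j)B_{ji}=\epsilon-1+(-1)^k\big(z^{-1}\oPi_k\oPi_{k-1}\big)(s_i)\,.
\end{equation}

(iii) For $0\le m\le k-1$, consider
\[
 \Phi(s)=\frac{2s^{2m}y_ky_{k-1}}{\Omega_+\Omega_-}=\frac{q}{2sw^2}\;s^{2m+1}\;\frac{2wy_k}{\Omega_+}\;\frac{2wy_{k-1}}{\Omega_+}\,.
\]
Since $\Omega_+\Omega_-=\prod_j(s^2/s_j^2-1)$, this is an odd rational function of $s$, and it is $O(s^{-3})$ at infinity. Its residues at $s_i$ and $-s_i$ are equal, so the residues at $s_1,\dots,s_N$ add up to zero. From $d\sigma/\sigma=ds/(sw^2)$, the residue of $q/(2sw^2)$ at $s_i$ is $A_i$. With \eqref{eq:yPi}, we conclude that
\[
 \sum_{i=1}^NA_is_i^{2m+1}\,\oPi_k(s_i)\,\oPi_{k-1}(s_i)=0\,.
\]
Now multiply \eqref{eq:atnode} by $A_if_p(s_i)$ and sum over $i$. Since $z^{-1}f_p=s^{2(k-p)+1}$, the last term drops out and $[g,f_p]=(\epsilon-1)[f_p]$. Relations \eqref{eq:exp1} and \eqref{eq:exp2} then give
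\[
 [g,f_1,\dots,f_l]=\big(\epsilon^2-(1-\epsilon)^2\big)[f_1,\dots,f_l]=(-1)^l[f_1,\dots,f_l]\,.
\]
Comparing with \eqref{eq:first}, we find
\begin{equation}\label{eq:second}
 (d_k-h/2)\,[f_1,\dots,f_l,\xi]=[f_1,\dots,f_l]\,.
\end{equation}

(iv) It remains to recognize the two brackets. Put $\zeta=1+h\xi=z^2$ and $Z=\zeta_1\cdots\zeta_N$. From $\xi=\sigma/(1-h\sigma/2)$, one gets
\[
 \frac{\xi_i+\xi_j+h\xi_i\xi_j}{\xi_i-\xi_j}=\frac{\sigma_i+\sigma_j}{\sigma_i-\sigma_j}\,.
\]
Hence \eqref{eq:GPsym} and \eqref{eq:br2} show that $\GP_\lambda=Z^r[\xi^{\lambda_1}\zeta^{-r},\xi^{\lambda_2}\zeta^{1-r},\dots,\xi^{\lambda_r}\zeta^{-1}]$. As $\xi^2/\zeta=s^2$,
\begin{equation}\label{eq:GPbr}
 \GP_{\mu(k)}=Z^l[f_1,\dots,f_l]\,,\qquad \GP_{\nu(k)}=Z^{l+1}[f_1/\zeta,\dots,f_l/\zeta,\xi/\zeta]\,.
\end{equation}
For a set $R$ of indices, let $A_j^R$ and $Z_R$ be the quantities $A_j$ and $Z$ formed with the nodes of $R$ only. If $h>0$, the partial fraction expansion in \eqref{eq:q}, written for $R$ and evaluated at $\sigma=\pm2/h$, gives
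\[
 h\sum_{j\in R}A_j^R\xi_j=Z_R-1\,,\qquad h\sum_{j\in R}A_j^R\,\xi_j/\zeta_j=1-Z_R^{-1}\,.
\]
Thus $\sum_RA_j^R\xi_j=Z_R\sum_RA_j^R\xi_j/\zeta_j$, which is trivially true for $h=0$ as well. Apply this to the sum over the last index in \eqref{eq:br2}, with $R$ the complement of $\{i_1,\dots,i_l\}$. The result is
\[
 [f_1,\dots,f_l,\xi]=Z\,[f_1/\zeta,\dots,f_l/\zeta,\xi/\zeta]\,.
\]
Together with \eqref{eq:second} and \eqref{eq:GPbr}, this proves \eqref{eq:formula}.
\end{proof}

For example, when $N=2$, formula \eqref{eq:formula} gives
\[
 d_1=\frac h2+\frac1{\xi_1+\xi_2+h\xi_1\xi_2}\,,\qquad d_2=\frac h2+\frac1{\xi_1}+\frac1{\xi_2}-\frac1{\xi_1+\xi_2+h\xi_1\xi_2}\,,
\]
in agreement with the value $c_2=h+1/\xi_1+1/\xi_2$ obtained from \eqref{eq:ctilde}.

\section{Interlacing and Monotonicity}\label{sec:main}

Proposition \ref{pr:formula} already shows that the gaps are positive. To compare two consecutive gaps, we let an additional node move from $0$ to $\infty$.

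\begin{theorem}\label{th:main}
For all $h\ge0$, $N\ge1$ and $s_1,\dots,s_N>0$, the gaps of the optimal grid satisfy
\begin{equation}\label{eq:main}
 h/2=d_0<d_1<\dots<d_N\,.
\end{equation}
In particular, the primary and dual points interlace and the steps increase:
\begin{equation}
 0=x_0<x_1<x_2<\dots<x_N\,,\qquad h<c_1<c_2<\dots<c_N\,.
\end{equation}
Each of $d_1,\dots,d_N$ is a strictly decreasing function of each node. When any positive node is added, the old and the new gaps interlace:
\begin{equation}\label{eq:inter}
 \widetilde d_1<d_1<\widetilde d_2<d_2<\dots<d_N<\widetilde d_{N+1}\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $1\le k\le N$. Since $\xi$ increases with $s>0$, Propositions \ref{pr:mono} and \ref{pr:formula} show that $\widetilde d_k$ is a nonincreasing function of $a$ and that it tends to $d_k$ as $a\to0$. As $a\to\infty$, relation \eqref{eq:rho} gives $\rho_k(a)=ac_k+O(1)$. By \eqref{eq:dtilde}, $\widetilde d_k$ then tends to $c_k-d_k=d_{k-1}$.

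We claim that none of $\widetilde d_1,\dots,\widetilde d_N$ is constant in $a$. Otherwise, let $k$ be the smallest index of a constant one. Then $\widetilde d_k=d_k=d_{k-1}$, and $k\ge2$ because $d_1>h/2$ by \eqref{eq:formula}. Relations \eqref{eq:dtilde} and \eqref{eq:rho} give
\[
 \rho_k-\rho_k^{-1}=2ad_k=ac_k=\rho_k-\rho_{k-1}^{-1}\,,
\]
so that $\rho_{k-1}=\rho_k$ for all $a$. By \eqref{eq:dtilde}, $\widetilde d_{k-1}$ is constant too, a contradiction.

A nonincreasing analytic function that is not constant is strictly decreasing. Therefore $d_{k-1}<\widetilde d_k<d_k$. Along with the last relation in \eqref{eq:dtilde}, this proves \eqref{eq:main} and \eqref{eq:inter}. For every $N\ge0$, the gap $\widetilde d_{N+1}$ is also analytic and nonincreasing in $a$, and it is unbounded as $a\to0$. All the gaps $\widetilde d_1,\dots,\widetilde d_{N+1}$ are thus strictly decreasing in the last node, and by symmetry in every node.
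\end{proof}

\section{The Half-Line}\label{sec:half}

In this section $h=0$. The steps and the gaps are then homogeneous of degree $-1$ in the nodes. Euler's relation turns the monotonicity in each node into quantitative estimates.

\subsection{Location of the steps}
Introduce the increasing functions
\begin{equation}
 \psi(u)=\frac{u}{\sqrt{4+u^2}}\,,\qquad \cN(c)=\sum_{j=1}^N\psi(s_jc)\,,
\end{equation}
and note that $\psi(\rho-\rho^{-1})=(\rho^2-1)/(\rho^2+1)$ for $\rho>0$.

\begin{theorem}\label{th:sep}
For $h=0$ and all positive nodes,
\begin{align}
 &k-1<\cN(c_k)<k\,, & &k=1,\dots,N\,,\label{eq:sep}\\
 &\frac{c_{k+1}}{c_k}>\frac{2k+1}{2k-1}\,, & &k=1,\dots,N-1\,.\label{eq:ratio}
\end{align}
For each $k$, the constant in \eqref{eq:ratio} is the best one that does not depend on $N$.
\end{theorem}

\begin{proof}
We prove the statements for a grid with $N+1$ nodes, $N\ge0$. Any one of these nodes can play the role of $a$ in Proposition \ref{pr:darboux}. Having chosen it, put
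\[
 \tau_k=-a\,\partial_a\log(\widetilde c_1\cdots\widetilde c_k)\,,\qquad 0\le k\le N+1\,.
\]
By Euler's relation, the sum of $\tau_k$ over the $N+1$ choices of $a$ equals $k$. By Theorem \ref{th:main}, $\tau_{k-1}\le\tau_k$. By \eqref{eq:ctilde}, $\tau_k=a\rho_k'/\rho_k$ for $k\le N$, and $\tau_{N+1}=1$.

Let $1\le k\le N$. Relation \eqref{eq:dtilde} shows that $\rho_k>1$, and its logarithmic derivative gives
\begin{equation}\label{eq:upper}
 \tau_k=\frac{\rho_k^2-1}{\rho_k^2+1}\Bigg(1+\frac{a\,\partial_a\widetilde d_k}{d_k+\widetilde d_k}\Bigg)\le\frac{\rho_k^2-1}{\rho_k^2+1}=\psi\big(a(d_k+\widetilde d_k)\big)<\psi(a\widetilde c_{k+1})\,.
\end{equation}
The last step uses $d_k<\widetilde d_{k+1}$. Next, applying $a\partial_a$ to $\rho_k-\rho_{k-1}^{-1}=ac_k$ yields
\begin{equation}\label{eq:taurec}
 \rho_k\rho_{k-1}(1-\tau_k)=1+\tau_{k-1}\le1+\tau_k\,.
\end{equation}
Since $a^2c_k\widetilde c_k=(\rho_k\rho_{k-1}-1)^2/(\rho_k\rho_{k-1})$ and $c_k>\widetilde c_k$, it follows that
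\begin{equation}\label{eq:lower}
 \tau_k\ge\frac{\rho_k\rho_{k-1}-1}{\rho_k\rho_{k-1}+1}=\psi\Big(a\sqrt{c_k\widetilde c_k}\Big)>\psi(a\widetilde c_k)\,.
\end{equation}
Summing \eqref{eq:upper} and \eqref{eq:lower} over the choices of $a$, we obtain $\widetilde\cN(\widetilde c_k)<k<\widetilde\cN(\widetilde c_{k+1})$. Together with $0<\widetilde\cN(c)<N+1$ for $c>0$, this proves \eqref{eq:sep}.

The equality in \eqref{eq:taurec} and relations \eqref{eq:ctilde} also give, for $1\le k\le N$,
\begin{equation}\label{eq:two}
 \frac{\tau_{k-1}+\tau_k}{\widetilde c_k}=a\rho_k(1-\tau_k)\,,\qquad \frac{\tau_k+\tau_{k+1}}{\widetilde c_{k+1}}=\frac{a(1+\tau_k)}{\rho_k}\,.
\end{equation}
The first inequality in \eqref{eq:upper} says precisely that the second of these quantities is at most the first. It is strict for at least one choice of $a$, because the numbers $a\partial_a\widetilde d_k$ add up to $-\widetilde d_k<0$. Summation over $a$ gives $(2k+1)/\widetilde c_{k+1}<(2k-1)/\widetilde c_k$, which is \eqref{eq:ratio}.

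Finally, take all nodes equal to $1$ and let $N\to\infty$ with $k$ fixed. Then $\tau_m=m/(N+1)$ for every $m$. Moreover, $0<\rho_k-\rho_k^{-1}<\widetilde c_{k+1}$, and $\widetilde c_{k+1}\to0$ by \eqref{eq:sep}. Hence \eqref{eq:two} shows that $\widetilde c_{k+1}/\widetilde c_k\to(2k+1)/(2k-1)$.
\end{proof}

In view of \eqref{eq:routh}, inequality \eqref{eq:ratio} can be stated without reference to grids.

\begin{cor}
The Hurwitz determinants of a monic polynomial of degree $N$ whose zeros are all real and negative satisfy
\[
 (2k-1)\,\Delta_{k-2}\Delta_k^3>(2k+1)\,\Delta_{k-1}^3\Delta_{k+1}\,,\qquad k=1,\dots,N-1\,.
\]
\end{cor}

\subsection{The Zolotarev grid}
Let $0<\delta<1$ and $\kappa=\sqrt{1-\delta^2}$, and let $\rK(\kappa)$ be the complete elliptic integral of the first kind with modulus $\kappa$. The nodes that minimize the maximum of the reflection coefficient $|\Omega_-/\Omega_+|$ on $\delta\le s\le1$ were found by Zolotarev (see \cite{IDK,DGK}). They are
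\begin{equation}\label{eq:zol}
 s_j=\dn\Big(\frac{2j-1}{2N}\,\rK(\kappa),\kappa\Big)\,,\qquad j=1,\dots,N\,.
\end{equation}

\begin{cor}\label{cor:zol}
For all $N$ and $\delta$, the steps of the grid with nodes \eqref{eq:zol} satisfy
\begin{equation}\label{eq:zolshape}
 \Bigg|\,N\,\frac{\psi(c_k)\,\rK\big(\kappa\,\psi(c_k)\big)}{\rK(\kappa)}-\Big(k-\frac12\Big)\Bigg|<1\,,\qquad k=1,\dots,N\,.
\end{equation}
\end{cor}

\begin{proof}
For $c>0$, the function $F(u)=\psi(c\dn(u,\kappa))$ is monotone on $[0,\rK(\kappa)]$, with values in $(0,1)$. On each of $N$ equal subintervals, its value at the midpoint differs from its mean by at most half its oscillation. Hence $\cN(c)$ differs by less than $1/2$ from $N/\rK(\kappa)$ times the integral of $F$. The substitution $\varphi=\operatorname{am}(u,\kappa)$ gives
\[
 \int_0^{\rK(\kappa)}F(u)\,du=\int_0^{\pi/2}\frac{c\,d\varphi}{\sqrt{4+c^2-c^2\kappa^2\sin^2\varphi}}=\psi(c)\,\rK\big(\kappa\,\psi(c)\big)\,.
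\]
The result now follows from \eqref{eq:sep}.
\end{proof}

\begin{remark}
If $\delta$ is fixed, $N\to\infty$ and $k/N\to\alpha\in(0,1)$, then $c_k$ tends to the unique solution $c$ of $\psi(c)\rK(\kappa\psi(c))=\alpha\rK(\kappa)$. This gives the limit shape of the Zolotarev grid for every spectral interval. When $c\to\infty$ and $\delta c\to0$, one has $\psi(c)\rK(\kappa\psi(c))=\log(2c)+o(1)$. In this range, \eqref{eq:zolshape} becomes $\log(2c_k)=(k+O(1))\rK(\kappa)/N+o(1)$, an exponential law of the kind found in \cite{IDK}.
\end{remark}

\subsection{Accuracy inside the domain}
An optimal grid is designed to be accurate at the boundary only. We finally show that the discrete solution approximates $e^{-sx}$ at every grid point.

\begin{pr}\label{pr:error}
Let $\Lambda\ge1$. There is a constant $C_\Lambda$ such that, whenever $s,s_1,\dots,s_N$ lie in an interval $[s_*,\Lambda s_*]$ with $s_*>0$,
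\begin{equation}\label{eq:error}
 \max_{0\le k\le N}\Bigg|\frac{y_k(s)}{y_{-1}(s)}-e^{-sx_k}\Bigg|\le\frac{C_\Lambda}{N}\,.
\end{equation}
\end{pr}

\begin{proof}
By scaling, we take $s_*=1$. The letter $C$ denotes positive constants that depend only on $\Lambda$. We compare both functions in \eqref{eq:error} with $1/\Pi_k(s)$.

(i) Write $\rho_k(s)=e^{\theta_k}$ and $\gamma_k=1-e^{-\theta_k}$ for $0\le k\le N$, and put $\gamma_{N+1}=1$ and $1/\Pi_{N+1}=0$. Then $1/\Pi_{k-1}-1/\Pi_k=\gamma_k/\Pi_{k-1}$. By \eqref{eq:dtilde} with $a=s$ and Theorem \ref{th:main}, we have $0=\gamma_0<\gamma_1<\dots<\gamma_{N+1}$ and
\begin{equation}\label{eq:theta}
 sc_k<2\sinh\theta_k<2sd_k\quad(1\le k\le N)\,,\qquad 2d_k<c_{k+1}\quad(k<N)\,.
\end{equation}
By \eqref{eq:routh} and \eqref{eq:ratio}, $c_k\ge(2k-1)/(\Lambda N)$. Hence $\theta_k\ge k/(CN)$ and
\begin{equation}\label{eq:decay}
 1/\Pi_k\le e^{-k^2/(CN)}\,,\qquad 0\le k\le N\,.
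\end{equation}
For $1\le k\le N/2-1$, inequality \eqref{eq:sep} gives $\psi(c_{k+1})<(k+1)/N\le1/2$, so that $c_{k+1}<3(k+1)/N\le3/2$. Furthermore, $\cN(c_{k+1})-\cN(c_k)<2$, and $\cN'\ge N/C$ on $[0,3/2]$. Therefore
\begin{equation}\label{eq:small}
 \theta_k\le Ck/N\,,\qquad c_{k+1}-c_k\le C/N\,,\qquad 1\le k\le N/2-1\,.
\end{equation}
Since $\gamma_k\le\theta_k$ in this range and $\gamma_k\le1$ always, $\gamma_k\le Ck/N$ for all $k\le N+1$.

(ii) By \eqref{eq:scheme} and \eqref{eq:Pi}, the quantity $y_k\Pi_{k-1}+y_{k-1}\Pi_k$ does not depend on $k$, and it equals $\Omega_+$ at $k=0$. The differences $e_k=2y_k/\Omega_+-1/\Pi_k$ thus satisfy $e_N=-1/\Pi_N$ and
\[
 \frac{e_k}{\Pi_k}+\frac{e_{k-1}}{\Pi_{k-1}}=-\frac{\gamma_k^2}{\Pi_{k-1}^2}\,,\qquad\text{whence}\qquad
 e_k=\Pi_k\sum_{i=k+1}^{N+1}(-1)^{i-k}\frac{\gamma_i^2}{\Pi_{i-1}^2}\,.
\]
Insert $\gamma_i^2=\sum_{m=1}^i(\gamma_m^2-\gamma_{m-1}^2)$ and sum over $i$ first. As $\Pi_i$ increases with $i$, the alternating sum over $i\ge\max(m,k+1)$ is bounded in modulus by the modulus of its first term, which is at most $1/(\Pi_k\Pi_{m-1})$. A summation by parts and step (i) give
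\[
 |e_k|\le\sum_{m=1}^{N+1}\frac{\gamma_m^2-\gamma_{m-1}^2}{\Pi_{m-1}}=\sum_{m=1}^{N+1}\frac{\gamma_m^3}{\Pi_{m-1}}\le\frac{C}{N^3}\sum_{m\ge1}m^3e^{-(m-1)^2/(CN)}\le\frac CN\,.
\]

(iii) We have $2x_k=c_1+\dots+c_k+d_k$. Summing \eqref{eq:rho}, one finds
\[
 sx_k-\log\Pi_k=\sum_{i=1}^k(\sinh\theta_i-\theta_i)+\frac{sd_k-\sinh\theta_k}{2}+\frac{\cosh\theta_k-1}{2}\,.
\]
By \eqref{eq:theta}, the right-hand side is nonnegative. For $k\le N/2-1$, by \eqref{eq:theta} and \eqref{eq:small}, it is at most $C(1+k^2/N)^2/N$. In view of \eqref{eq:decay}, we obtain for all $0\le k\le N$
\[
 0\le\frac1{\Pi_k}-e^{-sx_k}\le\frac{\min(1,\,sx_k-\log\Pi_k)}{\Pi_k}\le\frac CN\,.
\]

Steps (ii) and (iii) prove \eqref{eq:error} with $\Omega_+/2$ in place of $y_{-1}$. It remains to observe that $2y_{-1}/\Omega_+=1+\Omega_-/\Omega_+$ and that $|\Omega_-/\Omega_+|\le\big((\Lambda-1)/(\Lambda+1)\big)^N$.
\end{proof}

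\begin{remark}
By step (i), $sc_k$ is of order $k/N$ and $sx_k$ is of order $k^2/N$ for $1\le k\le N/2$. At distances of order $1/s$ from the boundary, $sc_k$ is therefore of order $N^{-1/2}$. The bound \eqref{eq:error} is the square of this mesh size, and in this sense the scheme is of second order.
\end{remark}

\section{Conclusion}

The gaps of the optimal grids of the half-line and of the uniform lattice were expressed as ratios of $K$-theoretic Schur $P$-functions, the lattice step playing the role of the $K$-theoretic parameter. A correlation inequality then showed that each gap decreases with each node. The interlacing of the primary and dual points and the growth of the steps followed for all positive nodes. For the half-line, every step was located to within one unit of its index, and the scheme was found to be second-order accurate throughout the domain.

Two situations are not covered by these results. The first is that of a bounded interval with general nodes, where the interpolants no longer factor as in \eqref{eq:Omega}. The second is that of the complex grids built in \cite{DGK} from a mixture of real and imaginary nodes, whose points are conjectured there to align on a limit curve. For $h=0$, formula \eqref{eq:formula} is an identity between rational functions of the nodes and remains valid for these grids, but Remark \ref{rem:complex} shows that the inequalities cannot extend to complex nodes unchanged. It would be interesting to know whether the analytic continuation of the equation $\cN(c_k)\approx k$ describes that curve.

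\end{document}
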